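\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\CC{{\mathcal C}}
\def\bbR{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Numerical ranges and Dini curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An old problem asks which bounded convex sets are numerical ranges of operators on a separable Hilbert space. We solve it, in geometric terms, up to sets of zero length: at almost every extreme point that belongs to the set, the curvature must be positive and the support function must satisfy a Dini condition. We also show that Dini continuity of the curvature is the sharp regularity under which every positively curved convex body is exactly a numerical range.
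\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Hilbert space $\HH$. Its numerical range
\[
W(T)=\{\<Tx,x\>:\|x\|=1\}
\]
is a bounded convex subset of the plane; see \cite{GW} for the general theory. It is natural to ask which sets arise in this way. If $\HH$ may be arbitrarily large, every nonempty bounded convex set does, as Pollack \cite{Po} observed. For matrices, Helton and Spitkovsky \cite{HS} gave the answer in terms of rigid convexity. We are concerned with the remaining case, and from now on \emph{all Hilbert spaces are separable}. Any open bounded convex set is then the numerical range of a diagonal operator, so the question is which boundary points can be attained.

The problem was taken up in 1975 by Radjabalipour and Radjavi \cite{RR}. They proved that a bounded convex set $G$ is a numerical range if $G\setminus\inte G$ is a countable union of points and arcs of conics. Agler \cite{Ag} continued this study, treating the topological nature of $W(T)$ and the realization of smooth arcs. (We have not been able to consult \cite{Ag}. Nothing below depends on it, and we claim no novelty for smooth arcs as such.) In the other direction, a corner or a point of infinite curvature can be attained only if it is an eigenvalue; see \cite{Do,Ha}. We know of no geometric condition in the literature that is both necessary and sufficient.

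We give such a condition, modulo sets of zero length. Let $h$ be the support function of $\overline G$, and put
\[
\Delta_r^4h(\theta)=h(\theta+2r)-4h(\theta+r)+6h(\theta)-4h(\theta-r)+h(\theta-2r).
\]
We show that $G$ coincides with a numerical range, up to a subset of $\partial G$ of zero length, if and only if at almost every extreme point of $\overline G$ lying in $G$ the curvature is positive and the outer normal $e^{i\theta}$ satisfies
\[
\int_0^1|\Delta^4_rh(\theta)|\,\frac{dr}{r^3}<\infty .
\]

The method has some resemblance to the work of Benhida, Gorkin and Timotin \cite{BGT} on unitary dilations. They ``wrap'' a numerical range, one half-plane at a time, by the numerical ranges of a family of finite rank perturbations, and they reach infinite dimensions through increasing finite dimensional model spaces. Both parts of this scheme have loose analogues here. For necessity, we approach the supporting lines of $W(T)$ from outside by those of $W(T+\tau\, e\otimes e)$, and we measure how much this smooths the boundary. For sufficiency, we construct matrices on increasing spans of reproducing kernels and check the half-planes one by one. The borrowed tools are matrices of second divided differences, which go back to Kraus \cite{Kr}, kernels of the form $1/(1-\psi)$ \cite{AM}, almost analytic extensions \cite{Dy}, and Whitney decompositions \cite{St}. The outcome is analogous to Peller's Besov conditions for operator Lipschitz functions \cite{Pe}.

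Section~\ref{se:prelim} contains preliminaries. Necessity is proved in Section~\ref{se:nec} and sufficiency in Section~\ref{se:suf}; they are combined in Section~\ref{se:main} (Theorem~\ref{th:main}). In Section~\ref{se:cont} we find the sharp modulus of continuity of the curvature for exact attainability (Theorem~\ref{th:sharp}), and we exhibit a $C^2$ body of positive curvature almost none of whose boundary can be attained. The last section discusses the exceptional sets of zero length, which our main theorem does not describe.

\section{Preliminaries}\label{se:prelim}

\subsection{Convex sets}
Our reference is \cite{Sc}. Throughout, $K$ is a compact convex set with nonempty interior. For a direction $\theta\in\bbR/2\pi\mathbb Z$, put
\[
h(\theta)=\max_{z\in K}\Re(e^{-i\theta}z),\qquad \ell_\theta(z)=h(\theta)-\Re(e^{-i\theta}z),\qquad K_\theta=K\cap\{\ell_\theta=0\}.
\]
The function $h$ is Lipschitz, $\mu=h+h''$ is a positive measure, and $\mu(E)$ is the length of $\bigcup_{\theta\in E}K_\theta$. The countably many atoms of $\mu$ are the \emph{flat} directions, for which $K_\theta$ is a segment. At any other direction $h$ is differentiable and $K_\theta$ is a single point $z(\theta)$. All but countably many extreme points of $K$ are of this form.

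At almost every $\theta$ the function $h$ has a second order Taylor expansion, and we then write $\rho(\theta)=h(\theta)+h''(\theta)$. On the set where $\rho$ is defined, $d\mu=\rho\,d\theta$. If $\rho(\theta)>0$, then the curvature at $z(\theta)$ is $1/\rho(\theta)$, and $z(\theta)$ lies on only one supporting line.

For $|\theta|<\pi/2$ we use the coordinate $u=\tan\theta$ and write
\[
g(u)=\max_{z\in K}(\Re z+u\Im z)=\sqrt{1+u^2}\,h(\arctan u),\qquad \ell^u(z)=g(u)-\Re z-u\Im z .
\]
The function $g$ is convex, the measure $g''$ has the same null sets as $\mu$, and $g''(u)=(1+u^2)^{-3/2}\rho(\theta)$ wherever $\rho$ is defined. Suppose $g$ is differentiable at $s$ and $t$. Let $Z(s,t)$ be the common zero of $\ell^s$ and $\ell^t$ if $s\neq t$, and let $Z(s,s)=z(\arctan s)$. Then $u\mapsto\Re Z(s,t)+u\Im Z(s,t)$ is the affine interpolant of $g$ at $s,t$. In terms of divided differences,
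\begin{equation}\label{eq:dd}
\ell^u(Z(s,t))=(u-s)(u-t)\,g[s,t,u]\qquad(u\ne s,t).
\end{equation}

\subsection{Numerical ranges}
We obtain selfadjoint operators $\ell_\theta(T)$ and $\ell^u(T)$ by substituting $\Re T$ and $\Im T$ for $\Re z$ and $\Im z$. Then $W(T)\subset K$ if and only if $\ell_\theta(T)\ge0$ for all $\theta$. Assume this is so. A unit vector $x$ satisfies $\<Tx,x\>\in K_\theta$ exactly when $\ell_\theta(T)x=0$; if there is such an $x$, we call $\theta$ \emph{attained}. If $x_s\in\ker\ell^s(T)$, $x_t\in\ker\ell^t(T)$, and $g$ is differentiable at $s,t$, then
\begin{equation}\label{eq:gram}
\<\ell^u(T)x_s,x_t\>=\ell^u(Z(s,t))\,\<x_s,x_t\>.
\end{equation}
Indeed, for $s\ne t$ the function $\ell^u-\ell^u(Z(s,t))$ is a linear combination of $\ell^s$ and $\ell^t$. For $s=t$ we use that the face is a single point.

If $s_n\to s$, then weak limits of vectors $x_n\in\ker\ell^{s_n}(T)$ lie in $\ker \ell^s(T)$. Hence, for each unit vector $e$, the set
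\[
F(e)=\{s\in[-1,1]:\ |\<x_s,e\>|^2\ge 7/8\text{ for some unit vector }x_s\in\ker\ell^s(T)\}
\]
is compact. Note that $|\<x_s,x_t\>|\ge3/4$ for $s,t\in F(e)$. By separability, countably many sets $\arctan F(e)$ cover the attained directions in $[-\pi/4,\pi/4]$. The other directions are reached by rotating $T$.

We will also use that $W(\bigoplus T_n)=\conv\bigcup W(T_n)$ for a bounded sequence $(T_n)$. This holds because a planar convex set contains its countable convex combinations \cite{Po}.

\subsection{Dini directions}
For $0<a\le1$ define
\[
\DD(\theta)=\int_0^1|\Delta_r^4h(\theta)|\frac{dr}{r^3},\qquad
\DD^*_a(\theta)=\int_0^a\!\!\int_{\theta-\pi}^{\theta+\pi}\frac{|\Delta^4_rh(\varphi)|}{r^2(r^2+|\theta-\varphi|^2)}\,d\varphi\,dr .
\]

\begin{definition}
Suppose $\rho(\theta)$ is defined and positive. We call $\theta$ a \emph{Dini direction} if $\DD(\theta)<\infty$, and a \emph{strong direction} if $\DD_1^*(\theta)<\infty$.
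\end{definition}

\begin{lemma}\label{le:strong}
We have $\DD_1^*(\theta)<\infty$ for almost every $\theta$ with $\DD(\theta)<\infty$.
\end{lemma}

\begin{proof}
Let $\nu=|h''|$, a finite measure. By the maximal theorem, the density theorem and Egorov's theorem, it suffices to treat a compact set $F\subset E=\{\DD\le M\}$ such that, for some $r_0>0$ and all $\theta\in F$,
\[
\nu([\theta-r,\theta+r])\le Mr\quad(r>0),\qquad |[\theta-r,\theta+r]\setminus E|\le r/10\quad(r\le r_0).
\]
We show that $\int_F\DD_1^*<\infty$. Put $d(\varphi)=\dist(\varphi,F)$, and split the complement of $F$ into Whitney intervals $Q$, with $|Q|\le\dist(Q,F)\le4|Q|$.

Consider first the region $r\ge d(\varphi)$. Since $\int_F(r^2+|\theta-\varphi|^2)^{-1}d\theta\le\pi/r$, we must integrate $|\Delta_r^4h(\varphi)|r^{-3}$ over this region. The points $\varphi\in F$ contribute at most $2\pi M$, and the finitely many $Q$ with $5|Q|>r_0$ contribute a finite amount. For any other $Q$ we have $|Q\cap E|\ge|Q|/2$. For $r\ge|Q|$, the derivative $\Delta^4_rh'$ is bounded on $Q$ by $CMr$. Thus
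\[
\int_Q|\Delta_r^4h|\le2\int_{Q\cap E}|\Delta_r^4h|+CMr|Q|^2 .
\]
Integrating against $r^{-3}dr$ over $r\ge|Q|$ gives at most $CM|Q|$.

If $r<d(\varphi)$ and $\varphi\in Q$, then $r<5|Q|$ and $\int_F|\theta-\varphi|^{-2}d\theta\le2/|Q|$. Moreover
\[
\int_Q|\Delta_r^4h|\le Cr^2\,\nu(Q+[-2r,2r])\le CMr^2|Q|.
\]
So this region also contributes at most $CM|Q|$. Summing over $Q$ finishes the proof.
\end{proof}

Finally, we record a version of Calder\'on's reproducing formula. Fix a real even $\Psi\in C_c^\infty(-1,1)$ such that the even Schwartz function
\[
\mathbf m(\xi)=\int_\xi^\infty16\sin^4(r/2)\,\widehat\Psi(r)\,\frac{dr}{r}
\]
satisfies $\mathbf m(0)=1$. Define $h_a$ by $\widehat{h_a}(n)=\mathbf m(an)\widehat h(n)$. These functions are smooth mollifications of $h$. As $a\to0$, they tend to $h$ uniformly, and $h_a'\to h'$ wherever $h'$ exists. Comparing Fourier coefficients gives
\begin{equation}\label{eq:calderon}
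h_b(\theta)=h_a(\theta)+\int_b^a\!\!\int\Psi\Big(\frac{\theta-\varphi}{r}\Big)\Delta_r^4h(\varphi)\,d\varphi\,\frac{dr}{r^2},\qquad 0<b<a\le1 .
\end{equation}

\section{Rank-one perturbations}\label{se:nec}

In this section $\overline{W(T)}=K$, $A=\Re T$ and $B=\Im T$. We first dispose of the singular part of $\mu$. Here, as in Donoghue's argument \cite{Do}, two vectors at a time are enough.

\begin{proposition}\label{pr:ac}
The restriction of $\mu$ to the set of attained directions that are not flat is absolutely continuous.
\end{proposition}

\begin{proof}
Write $\nu=g''$. By regularity, it suffices to show that $\nu(F)=0$ when $F\subset F(e)$ is compact, has Lebesgue measure zero, and contains no atom of $\nu$. For $t<a$ in $F$, put
\[
\sigma(t,a)=g'(a)-g[t,a]=\int_t^a\frac{w-t}{a-t}\,d\nu(w).
\]
For $v>a$ we have
\begin{gather*}
\ell^v(Z(a,a))\le(v-a)\,\nu((a,v)),\qquad \ell^v(Z(t,t))\le(v-t)\,\nu((t,v)),\\
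\ell^v(Z(t,a))\ge(v-a)\,\sigma(t,a).
\end{gather*}
The Cauchy--Schwarz inequality for $\ell^v(T)$, together with \eqref{eq:gram} and $|\<x_t,x_a\>|\ge3/4$, therefore gives
\begin{equation}\label{eq:twopoint}
\nu((a,v))\,\nu((t,v))\ge\frac12\,\sigma(t,a)^2\,\frac{v-a}{v-t}.
\end{equation}

Suppose $\nu(F)>0$. By the differentiation theorem for measures, there is $s\in F$ such that the intervals $I_r=[s-r,s+r]$ satisfy $\nu(I_r\cap F)/\nu(I_r)\to1$ and $\nu(I_r)/r\to\infty$ as $r\to 0$. The second property yields arbitrarily small $r$ with $\nu(I_{3r})\le4\nu(I_r)$. Take such an $r$, and let $t<a$ be the extreme points of $F\cap I_r$. For small $r$,
\[
\sigma(t,a)+(g[t,a]-g'(t))=\nu([t,a])\ge\nu(I_r)/2 .
\]
After replacing $T$ by $T^*$ if necessary, we may assume $\sigma(t,a)\ge\nu(I_r)/4$.

Let $(a_j,v_j)$ be the components of $(a,2a-t)\setminus F$. Their lengths add up to $a-t$. Also $a_j\in F$, $(t,v_j)\subset I_{3r}$, $v_j-t\le2(a-t)$, and $\sigma(t,a_j)\ge\sigma(t,a)/2$. Summing \eqref{eq:twopoint} over $j$, we obtain
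\[
\nu(I_{3r}\setminus F)\,\nu(I_{3r})\ge\sigma(t,a)^2/16\ge 2^{-12}\,\nu(I_{3r})^2.
\]
This contradicts the choice of $s$.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{pr:dini}
For Lebesgue almost every attained direction $\theta$ we have $\DD(\theta)<\infty$.
\end{proposition}

\begin{proof}
For $s\in F(e)$, the function $L_s(v)=\<(A+vB)x_s,x_s\>$ is an affine minorant of $g$ that touches it at $s$. Since $g$ is Lipschitz and has a second order expansion almost everywhere, it is enough to consider, for a fixed $M$, the compact set $F$ of those $s\in F(e)$ for which
\begin{equation}\label{eq:M}
g(v)\le L_s(v)+M(v-s)^2\qquad(v\in\bbR).
\end{equation}
Put $d(u)=\dist(u,F)$, and fix $\kappa\in(0,1]$ with $M\kappa^2\le1/8$. Constants $C$ may depend on $T$, $M$ and $\kappa$.

\smallskip
{\bf Step 1: the perturbed eigenvalue.} Let $e\otimes e$ be the projection onto $\mathbb Ce$. For $\tau\ge0$ put
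\[
Y=A+uB+\tau\,e\otimes e,\qquad \lambda(u,\tau)=\max\sigma(Y).
\]
Thus $\lambda(\cdot,\tau)$ describes the supporting lines of $W(T+\tau\,e\otimes e)$. The function $\lambda$ is convex, $\lambda(u,0)=g(u)$, and $g\le\lambda\le g+\tau$. We work in the open set
\[
\Omega=\{(u,\tau):0<\tau<1,\ d(u)<\kappa\sqrt\tau\}.
\]
Given $(u,\tau)\in\Omega$, choose $s\in F$ with $|u-s|<\kappa\sqrt\tau$. Testing $Y$ on $x_s$ and using \eqref{eq:M}, we get
\[
\lambda\ge L_s(u)+7\tau/8\ge g(u)+3\tau/4 .
\]
The compression of $Y$ to $e^\perp$ is at most $g(u)$. Hence $\lambda$ is a simple eigenvalue, at distance at least $3\tau/4$ from the rest of the spectrum, and it is real analytic on $\Omega$. Let $x$ be a unit eigenvector and $m=|\<x,e\>|^2$. From $\lambda=\<Yx,x\>\le g(u)+\tau m$ we obtain $m\ge3/4$.

\smallskip
{\bf Step 2: pointwise estimates.} Let $S$ be equal to $(\lambda-Y)^{-1}$ on $x^\perp$ and to $0$ on $x$, so that $0\le S\le2/\tau$. Put
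\begin{gather*}
B_0=B-\<Bx,x\>,\qquad x_1=SB_0x,\qquad x_2=SB_0x_1,\\
q=\<SB_0x,B_0x\>,\qquad n=\|x_1\|^2,\qquad p=\<SB_0x_1,B_0x_1\>.
\end{gather*}
By the usual perturbation series \cite[Chapters II and VII]{Ka}, the eigenvector of $Y+vB$ whose inner product with $x$ is $1$ equals $x+vx_1+v^2x_2+O(v^3)$, and
\begin{equation}\label{eq:RS}
\begin{gathered}
\partial_u\lambda=\<Bx,x\>,\quad\partial_u^2\lambda=2q,\quad \partial_u^3\lambda=6\<B_0x_1,x_1\>,\quad\partial_u^4\lambda=24(p-qn),\\
\partial_\tau\lambda=m,\qquad\partial_\tau^2\lambda=2m\<Se,e\>.
\end{gathered}
\end{equation}

We claim that $q\le C$. For $v=\sqrt\tau$, inequality \eqref{eq:M} and the bounds $\lambda(u,\tau)\ge L_s(u)$ and $\lambda\le g+\tau$ give
\[
\lambda(u+v,\tau)+\lambda(u-v,\tau)-2\lambda(u,\tau)\le C_1\tau .
\]
By convexity, $\lambda(u\pm v,\tau)\le\lambda\pm v\,\partial_u\lambda+C_1\tau$. Therefore $\pm vB_0\le N$, where $N=\lambda-Y+C_1\tau$. Since $\tau n\le2q$, it follows that
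\[
\tau q^2=v^2|\<B_0x,x_1\>|^2\le\<Nx,x\>\<Nx_1,x_1\>=C_1\tau(q+C_1\tau n)\le C_1\tau(1+2C_1)\,q .
\]
This proves the claim. As $|\<B_0x_1,x_1\>|=|\<SB_0x_1,B_0x\>|\le\sqrt{pq}$, we deduce
\begin{equation}\label{eq:34}
|\partial_u^3\lambda|+|\partial_u^4\lambda|\le C(1+p+n).
\end{equation}

Next, the expansion of the eigenvector gives
\[
\tfrac12\partial_u^2m=|\<x_1,e\>|^2-mn+2\Re\big(\<x_2,e\>\<e,x\>\big).
\]
Here $|\<x_1,e\>|^2\le(1-m)n$, because $x_1\perp x$, and $|\<x_2,e\>|^2\le p\<Se,e\>$. Using $2m-1\ge1/2$ and \eqref{eq:RS}, we arrive at
\begin{equation}\label{eq:n}
n\le-\partial_u^2m+2\,(2p\,\partial_\tau^2\lambda)^{1/2}.
\end{equation}

\smallskip
{\bf Step 3: integration.} Fix $\tau\in(0,1)$ and put $U_\tau=\{u:d(u)\le\kappa\sqrt\tau/4\}$. Choose a smooth $\chi$ with compact support in $\{d<\kappa\sqrt\tau\}$ such that $0\le\chi\le1$, $\chi=1$ near $U_\tau$, and $|\chi''|\le C/\tau$. Write
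\[
w(\tau)=|\{u:\kappa\sqrt\tau/4<d(u)<\kappa\sqrt\tau\}|,\qquad \Lambda(\tau)=\int_{\{d<\kappa\sqrt\tau\}}\partial_\tau^2\lambda\,du .
\]
Multiply the formula for $\partial^4_u\lambda$ and inequality \eqref{eq:n} by $\chi$, and integrate by parts twice. Since $q$ and $m$ are bounded, we get
\[
\int\chi p\le C\int\chi n+\frac{Cw(\tau)}{\tau},\qquad
\int\chi n\le\frac{Cw(\tau)}{\tau}+C\Big(\Lambda(\tau)\int\chi p\Big)^{1/2}.
\]
Both integrals are finite, so together these inequalities give
\[
\int_{U_\tau}(p+n)\,du\le C\big(w(\tau)/\tau+\Lambda(\tau)\big).
\]
The right side is integrable on $(0,1)$, by Fubini's theorem. Indeed, only $u\in[-2,2]$ occur. Each such $u$ contributes at most $\log16$ to $\int w(\tau)\,d\tau/\tau$. It contributes at most $1$ to $\int\Lambda(\tau)\,d\tau$, because $\partial_\tau\lambda$ increases and stays in $[0,1]$. By \eqref{eq:34},
\begin{equation}\label{eq:smooth}
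\int_0^1\!\!\int_{U_\tau}\big(|\partial_u^3\lambda|+|\partial_u^4\lambda|\big)\,du\,d\tau<\infty .
\end{equation}

\smallskip
{\bf Step 4: return to $h$.} Put $g_\tau(u)=2\lambda(u,\tau)-\lambda(u,2\tau)$. The quotient $\delta(\tau)=(\lambda(u,\tau)-g(u))/\tau$ is nondecreasing in $\tau$, with values in $[0,1]$, and $g-g_\tau=2\tau(\delta(2\tau)-\delta(\tau))$. Hence, for every $u$,
\begin{equation}\label{eq:approx}
\int_0^\infty|g(u)-g_\tau(u)|\,\frac{d\tau}{\tau^2}\le2\log2 .
\end{equation}
Let $\tau<1/2$ and $r=\kappa\sqrt\tau/40$. If $\tan\theta\in F$, then $\tan$ maps $[\theta-2r,\theta+2r]$ into $U_\tau$, and $U_\tau\subset U_{2\tau}$. On $U_\tau$ the function $g_\tau$ and its first two derivatives are bounded by $C$. Compare $h(\theta)=\cos\theta\,g(\tan\theta)$ with $\cos\theta\,g_\tau(\tan\theta)$. The fourth difference of the latter is $r^4$ times an average of its fourth derivative, so
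\[
\int_{\arctan F}|\Delta_r^4h|\,d\theta\le C\int_{U_\tau}\Big(|g-g_\tau|+\tau^2\big(1+|g_\tau'''|+|g_\tau''''|\big)\Big)du .
\]
Now $r^{-3}dr$ is a constant multiple of $\tau^{-2}d\tau$. Thus \eqref{eq:smooth} and \eqref{eq:approx} show that $\DD$ is integrable over $\arctan F$.
\end{proof}

\section{Model operators}\label{se:suf}

For real symmetric kernels on a set, we write $k\preceq k'$ if $k'-k$ is positive semidefinite. By Schur's theorem, this relation is preserved under pointwise multiplication by a positive semidefinite kernel.

\begin{lemma}\label{le:bump}
For $a\in\bbR$ and $r>0$ there is a kernel $\psi_{a,r}\succeq0$ on $\bbR$, with
\[
\psi_{a,r}(s,s)\le\frac{C}{r^2+(s-a)^2},
\]
that has the following property. If $\gamma\in C^4(\bbR)$ is real, is supported in $[a-r,a+r]$, and satisfies $|\gamma^{(j)}|\le r^{-j}$ for $0\le j\le4$, then $\pm\gamma[s,t,u]\preceq\psi_{a,r}(s,t)$ for every $u\in\bbR$. The constant $C$ is absolute.
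\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. For $w=x+iy$ put
\[
\Gamma(w)=\chi(y/r)\sum_{j=0}^3\gamma^{(j)}(x)\frac{(iy)^j}{j!}.
\]
Then $\Gamma$ is supported in the square $R=\{|x-a|\le r,\ |y|\le r\}$, and $|\bar\partial\Gamma|\le C|y|^3r^{-4}$. The Cauchy--Green formula gives
\[
\gamma[s,t,u]=\frac1\pi\iint_R\frac{\bar\partial\Gamma(w)}{(s-w)(t-w)(u-w)}\,dx\,dy .
\]
Since $|u-w|\ge|y|$, for real $c_j$ we obtain
\[
\Big|\sum_{j,l} c_jc_l\,\gamma[s_j,s_l,u]\Big|\le\frac{C}{r^4}\iint_Ry^2\,\Big|\sum_j\frac{c_j}{s_j-w}\Big|^2dx\,dy .
\]
So we may take $\psi_{a,r}(s,t)=Cr^{-4}\iint_Ry^2\,\Re\big[(s-w)^{-1}(t-\bar w)^{-1}\big]\,dx\,dy$. The diagonal estimate follows from $|y|\le\min(r,|s-w|)$.
\end{proof}

\begin{proposition}\label{pr:model}
There is an operator $T$ with $W(T)\subset K$ for which every strong direction is attained.
\end{proposition}

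\begin{proof}
Let $\varepsilon=1/100$, and let $\eta>0$ be a small absolute constant, chosen in Step 1. The strong directions are covered by countably many sets
\[
E=\{\theta:\rho(\theta)\ge\rho_0,\ \DD_a^*(\theta)\le\eta\rho_0\},\qquad \rho_0>0,\quad 0<a\le1/8 .
\]
By Lindel\"of's theorem and direct sums, it suffices to attain all the directions of $E$ that are close to a given one. After a rotation, the given direction is $0\in E$. For a small $\delta\in(0,1/4)$, put $F=\{s:|s|\le\varepsilon\delta/2,\ \arctan s\in E\}$.

\smallskip
{\bf Step 1: a dominating kernel.} Put $g_b(u)=\sqrt{1+u^2}\,h_b(\arctan u)$ and $c=g_a''(0)/2$. By \eqref{eq:calderon}, on $[-\delta,\delta]$ the function $g_b-g_a$ is the integral of the bumps
\[
u\mapsto\sqrt{1+u^2}\;\Psi\Big(\frac{\arctan u-\varphi}{r}\Big),\qquad|\varphi|\le1/2,\quad b<r<a,
\]
against $\Delta^4_rh(\varphi)\,r^{-2}d\varphi\,dr$. Up to an absolute constant factor, each bump satisfies the hypotheses of Lemma~\ref{le:bump} with center $\tan\varphi$ and radius $2r$. Integrate the corresponding kernels against $|\Delta^4_rh(\varphi)|r^{-2}d\varphi\,dr$ over $|\varphi|\le1/2$, $0<r<a$. The result is a kernel on $F$ whose diagonal is at most $C\DD_a^*(\arctan s)\le C\eta\rho_0$.

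The function $g_a$ is smooth. Subtract its quadratic Taylor polynomial at $0$, and multiply by a cutoff at scale $\delta$ that equals $1$ on $[-\delta,\delta]$. This gives $O(\delta^3)$ times a bump of radius $2\delta$, for which Lemma~\ref{le:bump} supplies a kernel with diagonal $O(\delta)$.

Add the two kernels and let $b\to0$. For all small $\delta$ we obtain a kernel $\psi\succeq0$ on $F$, with $\psi(s,s)\le C_0\eta\rho_0$ for an absolute constant $C_0$, such that
\begin{equation}\label{eq:dom}
\pm\big(g[s,t,u]-c\big)\preceq\psi(s,t)\quad\text{on }F\setminus\{u\},\qquad|u|\le\delta .
\end{equation}
Taking $s=t=0$ and $u\to0$ gives $|\rho(0)/2-c|\le C_0\eta\rho_0$. We fix $\eta=\varepsilon/(16C_0)$. Then $c\ge\rho_0/4$ and $\psi(s,s)\le\varepsilon c/4$. Note that $c$ does not depend on $\delta$.

\smallskip
{\bf Step 2: finite dimensional models.} Define on $F$ the kernel
\[
k(s,t)=\Big(1-\frac{\psi(s,t)}{\varepsilon c}\Big)^{-1}\Big(1-\frac{st}{\varepsilon^2\delta^2}\Big)^{-1}.
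\]
Expanding in geometric series, we see that $k$ is strictly positive definite and that
\begin{equation}\label{eq:k}
k(s,s)\le2,\qquad 1\preceq k,\qquad \psi k\preceq\varepsilon c\,k,\qquad st\,k\preceq\varepsilon^2\delta^2k .
\end{equation}
Let $X\subset F$ be finite, and let $x_s$ ($s\in X$) be vectors with Gram matrix $k$. On their span define $T_X$, $V$, and $\Phi_u$ (for $|u|\le\delta$, $u\notin X$) by
\[
\<T_Xx_s,x_t\>=Z(s,t)k(s,t),\qquad Vx_s=sx_s,\qquad\<\Phi_ux_s,x_t\>=g[s,t,u]\,k(s,t).
\]
By \eqref{eq:dom} and \eqref{eq:k}, $\|V\|\le\varepsilon\delta$ and $\|\Phi_u-c\|\le\varepsilon c$. By \eqref{eq:dd},
\begin{equation}\label{eq:factor}
\ell^u(T_X)=(u-V)^*\Phi_u(u-V)\ge0 .
\end{equation}
By continuity, $\ell^u(T_X)\ge0$ for all $|u|\le\delta$.

We now check the other half-planes. Let $z\in W(T_X)$ and $z_0=z(0)$. By \eqref{eq:factor}, $|\ell^{\pm\delta}(z)-c\delta^2|\le4\varepsilon c\delta^2$. By \eqref{eq:dd} and \eqref{eq:dom}, $|\ell^{\pm\delta}(z_0)-c\delta^2|\le\varepsilon c\delta^2$. Adding and subtracting,
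\[
|\Re(z-z_0)|\le5\varepsilon c\delta^2,\qquad|\Im(z-z_0)|\le5\varepsilon c\delta .
\]
Since $\Im z_0=g'(0)$, we have $g[0,\delta]=g'(0)+\delta\, g[0,0,\delta]\ge\Im z_0+(1-\varepsilon)c\delta\ge\Im z$. For $u\ge\delta$, the convexity of $g$ then gives
\[
\ell^u(z)\ge\ell^\delta(z)+(u-\delta)\big(g[0,\delta]-\Im z\big)\ge0 .
\]
The case $u\le-\delta$ is symmetric. Finally, $z_0$ lies on only one supporting line, so $\ell_\theta(z_0)$ has a positive lower bound for $\pi/2\le|\theta|\le\pi$. As $|z-z_0|\le10\varepsilon c\delta$, we get $\ell_\theta(z)\ge0$ for these $\theta$ too, provided $\delta$ is small. Thus $W(T_X)\subset K$ for every $X$.

\smallskip
{\bf Step 3: passing to the limit.} Let $F_0$ be a countable dense subset of $F$. Since $k\succeq1$, there are a unit vector $e$ and vectors $x_s$ ($s\in F_0$) with Gram matrix $k$ such that $\<x_s,e\>=1$. The operators $T_X$, for finite $X\subset F_0$, are compressions of one another, and they are uniformly bounded because $W(T_X)\subset K$. They are therefore the compressions of one operator $T$ on the closed span of the $x_s$, and $W(T)\subset K$. We have $\ell^s(T)x_s=0$ for $s\in F_0$.

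For $s\in F$, take $s_n\in F_0$ with $s_n\to s$. Since $\|x_{s_n}\|^2\le2$, a subsequence of $(x_{s_n})$ converges weakly to some $x$. Then $\<x,e\>=1$ and $\ell^s(T)x=0$, so $\arctan s$ is attained.
\end{proof}

The operator just constructed may attain boundary points that we do not want. The next lemma removes them.

\begin{lemma}\label{le:cut}
Suppose $W(T)\subset K$, and let $F\subset\bbR$ be a compact set of attained directions at which $\rho$ is defined and positive. Then there is an operator $T'$ with $z(F)\subset W(T')\subset\inte K\cup z(F)$.
\end{lemma}

\begin{proof}
Choose unit vectors $x_\alpha\in\ker\ell_\alpha(T)$, $\alpha\in F$. Let $\HH'$ be the Hilbert space spanned by vectors $\eta_\alpha$ with $\<\eta_\alpha,\eta_\beta\>=e^{-|\alpha-\beta|}$. Up to a constant, this is the reproducing kernel of the Sobolev space $H^1(\bbR)$, on which bounded Lipschitz functions are multipliers. So each real Lipschitz function $f$ on $F$ defines a bounded operator $D_f\eta_\alpha=f(\alpha)\eta_\alpha$, which is invertible if $f$ has no zeros.

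Let $T'$ be the compression of $T\otimes I$ to the closed span $\mathcal M$ of the vectors $x_\alpha\otimes\eta_\alpha$. Then $z(F)\subset W(T')\subset K$. It remains to show that a direction $\theta$ not represented in $F$ is not attained by $T'$.

Let $P$ be the projection onto $\HH_\theta=\ker\ell_\theta(T)$, let $J=\Im(e^{-i\theta}T)$, and let $N=PJ|\HH_\theta$. Applying $P$ to the equation $\ell_\alpha(T)x_\alpha=0$ gives
\[
a(\alpha)PJx_\alpha=b(\alpha)Px_\alpha,\qquad a(\alpha)=\sin(\alpha-\theta),\quad b(\alpha)=h(\alpha)-h(\theta)\cos(\alpha-\theta).
\]
Hence $PJ\otimes D_a-P\otimes D_b$ vanishes on $\mathcal M$. If $y\in\mathcal M$ and $\ell_\theta(T')y=0$, then $y\in\HH_\theta\otimes\HH'$, and so $(N\otimes D_a-I\otimes D_b)y=0$. Represent $N$ as multiplication by the variable $\xi$ on a direct sum of $L^2$ spaces. The equation becomes $D_{b-\xi a}\,y(\xi)=0$ almost everywhere.

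For $\xi\in\sigma(N)$, the point $v=e^{i\theta}(h(\theta)+i\xi)$ belongs to $K_\theta$, and $b(\alpha)-\xi a(\alpha)=\ell_\alpha(v)$. This is not zero for $\alpha\in F$, because $K_\alpha=\{z(\alpha)\}$ and $z(\alpha)$ lies on no other supporting line. So $D_{b-\xi a}$ is invertible, and $y=0$.
\end{proof}

\section{The main result}\label{se:main}

In this section $G$ is a bounded convex set with nonempty interior, and $K=\overline G$. (If the interior is empty, $G$ is a point or an interval, and hence the numerical range of a diagonal operator.) We first combine the constructions of Section~\ref{se:suf}.

\begin{lemma}\label{le:assemble}
Let $E$ be a $\sigma$-compact set of strong directions with $z(E)\subset G$, and let $\Sigma\subset G$ be countable. Then there is an operator $T$ with $W(T)\subset G$ such that $W(T)$ contains $\inte K$, $z(E)$, $\Sigma$, and $G\cap K_\theta$ for every flat direction $\theta$.
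\end{lemma}

\begin{proof}
Write $E$ as a countable union of compact sets, and apply Lemma~\ref{le:cut} to each of them and to the operator of Proposition~\ref{pr:model}. Each of the sets $\inte K$ and $G\cap K_\theta$ is the convex hull of a countable subset. Form a diagonal operator from these subsets and from $\Sigma$. The direct sum of all these operators has the required properties.
\end{proof}

\begin{theorem}\label{th:main}
Suppose $G\cap\partial K$ is measurable with respect to arc length. The following are equivalent.
\begin{itemize}
\item[(i)] There is an operator $T$ on a separable Hilbert space such that $\overline{W(T)}=K$ and the symmetric difference of $W(T)$ and $G$ has length zero.
\item[(ii)] With respect to arc length, almost every extreme point of $K$ that belongs to $G$ is of the form $z(\theta)$ for a Dini direction $\theta$.
\end{itemize}
If these hold, $T$ can be chosen so that $W(T)\subset G$.
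\end{theorem}

\begin{proof}
Assume (i), and let $E$ be the set of attained directions that are not flat. Up to a set of length zero, the extreme points of $K$ in $G$ are the points of $z(E)$. By Proposition~\ref{pr:ac}, $d\mu=\rho\,d\theta$ on $E$. Hence $\rho$ is defined and positive $\mu$-almost everywhere on $E$, and Proposition~\ref{pr:dini} shows that $\DD<\infty$ $\mu$-almost everywhere on $E$. This is (ii).

Assume (ii), and let $E_0$ be the set of Dini directions $\theta$ with $z(\theta)\in G$. The measure $\mu$ is absolutely continuous on $E_0$. By Lemma~\ref{le:strong} and regularity, there is a $\sigma$-compact set $E\subset E_0$ of strong directions with $\mu(E_0\setminus E)=0$. Let $T$ be given by Lemma~\ref{le:assemble}. Then $\inte K\subset W(T)\subset G$. The set $G\setminus W(T)$ consists of extreme points of $K$ outside $z(E)$, so it has length zero.
\end{proof}

Under a uniform hypothesis, no exceptional set is needed. Recall that a function is \emph{Dini continuous} if its modulus of continuity $\omega$ satisfies $\int_0^1\omega(r)\,dr/r<\infty$. The next corollary contains the theorem of \cite{RR}.

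\begin{corollary}\label{co:exact}
Let $U$ be an open set of directions on which $\mu$ has a positive, locally Dini continuous density. Suppose $G$ is an $F_\sigma$ set, and all but countably many of the extreme points of $K$ that belong to $G$ lie in $z(U)$. Then $G$ is the numerical range of an operator on a separable Hilbert space.
\end{corollary}

\begin{proof}
Let $\theta\in U$. For $\varphi$ near $\theta$ and small $r$ we have $|\Delta_r^4h(\varphi)|\le Cr^2(\omega(r)+r)$, where $\omega$ is the modulus of continuity of $\rho$ near $\theta$. On the whole circle, $\int|\Delta_r^4h|\,d\varphi\le Cr^2$. Hence $\DD_1^*(\theta)<\infty$. The set $E=\{\theta\in U:z(\theta)\in G\}$ is $\sigma$-compact, since $z$ is continuous on $U$. Apply Lemma~\ref{le:assemble}, taking for $\Sigma$ the remaining extreme points of $K$ in $G$.
\end{proof}

\section{Boundaries with continuous curvature}\label{se:cont}

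We now show that Corollary~\ref{co:exact} is sharp. Let $\CC\subset[0,1]$ be the middle thirds Cantor set. If $Q$ is one of the intervals in its construction, we denote by $u_Q$ the midpoint of $Q$ and by $Q_-,Q_+$ its two children.

Suppose $W(T)\subset K$, and $g(s)=s^2$, $g'(s)=2s$ on some finite set of points $s$. For $s,t$ in this set, $\ell^u(Z(s,t))=g(u)-u^2+(u-s)(u-t)$. If $x_s\in\ker\ell^s(T)$ and $c_s\in\bbR$, then \eqref{eq:gram} and $\ell^u(T)\ge0$ give
\begin{equation}\label{eq:parabola}
\Big\|\sum_s c_s(u-s)x_s\Big\|^2\ge\big(u^2-g(u)\big)\Big\|\sum_s c_sx_s\Big\|^2 .
\end{equation}

\begin{theorem}\label{th:sharp}
Let $\omega$ be a nonzero concave modulus of continuity. The following are equivalent.
\begin{itemize}
\item[(i)] Every compact convex set bounded by a $C^2$ curve of positive curvature, such that $\rho$ has modulus of continuity $O(\omega)$, is the numerical range of an operator on a separable Hilbert space.
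\item[(ii)] $\int_0^1\omega(r)\,dr/r<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{co:exact} shows that (ii) implies (i). Suppose (ii) fails, so that $\sum_n\omega(3^{-n})=\infty$. Start from a smooth, positively curved body whose boundary contains the arc $\{-s^2+2is:-1\le s\le2\}$. For this body $g(u)=u^2$ on $[-1,2]$. Take $\chi\in C_c^\infty(-1/6,1/6)$ with $\chi(0)=1$, and change $g$ on $[0,1]$ to
\[
g(u)=u^2-\varepsilon\sum_Q\omega(|Q|)\,|Q|^2\,\chi\Big(\frac{u-u_Q}{|Q|}\Big).
\]
The terms are supported in distinct gaps of $\CC$. By concavity, $\omega(|Q|)\,r/|Q|\le\omega(r)$ for $r\le|Q|$, and it follows that $g''$ has modulus of continuity $O(\omega)$. For small $\varepsilon>0$ we have $g''>0$, so $g$ defines a body $K$ as in (i). On $\CC$ we still have $g(s)=s^2$ and $g'(s)=2s$.

Suppose $K=W(T)$. By Baire's theorem, one of the sets $F(e)$ contains $\CC\cap Q_0$ for some interval $Q_0$, of generation $n_0$, say. For $s\in\CC\cap Q_0$ choose $x_s\in\ker\ell^s(T)$ with $\<x_s,e\>=1$ and $\|x_s\|^2\le8/7$. Fix $N>n_0$. For $Q\subset Q_0$ of generation at most $N$, let $y_Q$ be the average of the $x_s$ over the left endpoints $s$ of the intervals of generation $N$ in $Q$.

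If the generation of $Q$ is less than $N$, then $y_{Q_-}-y_{Q_+}=\sum c_s(u_Q-s)x_s$, where $c_s>0$ and $\sum c_s\ge4/|Q|$. Since $\|\sum c_sx_s\|\ge\sum c_s$, inequality \eqref{eq:parabola} gives $\|y_{Q_-}-y_{Q_+}\|^2\ge16\varepsilon\,\omega(|Q|)$. By the parallelogram law,
\[
\tfrac12\big(\|y_{Q_-}\|^2+\|y_{Q_+}\|^2\big)\ge\|y_Q\|^2+4\varepsilon\,\omega(|Q|).
\]
Averaging over each generation and summing, we obtain $4\varepsilon\sum_{n_0\le n<N}\omega(3^{-n})\le8/7$. This is impossible for large $N$.
\end{proof}

If the curvature is merely continuous, almost the whole boundary may be out of reach.

\begin{theorem}\label{th:rudin}
There is a compact convex set $K$, bounded by a $C^2$ curve of positive curvature, such that $W(T)\cap\partial K$ has length zero for every operator $T$ on a separable Hilbert space with $\overline{W(T)}=K$.
\end{theorem}

\begin{proof}
Rudin \cite{Ru} constructed a function $f$ in the disc algebra such that $\int_0^1|f'(te^{i\theta})|\,dt=\infty$ for almost every $\theta$. We may assume $f(0)=f'(0)=0$. For small $\varepsilon>0$, the function $\rho=1+\varepsilon\Re f$ is positive and its Fourier coefficients of order $\pm1$ vanish. It is therefore the radius of curvature of a $C^2$ body $K$.

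Denote by $H[\phi]$ the Herglotz integral of a function $\phi$ on the circle. Then $1+\varepsilon f=H[h]+H[h'']$. Both $H[h]$ and $H[h_1'']$ have finite variation on every radius, because $h$ is Lipschitz and $h_1$ is smooth. For the bump $\beta(\theta)=\Psi((\theta-\varphi)/r)$ we have
\[
|H[\beta'']'(w)|\le\frac{Cr}{(r+|w-e^{i\varphi}|)^4},\qquad|w|<1 .
\]
For $|w-e^{i\varphi}|\ge2r$ this follows by integrating by parts twice, and otherwise it is the usual bound for the Cauchy integral of a smooth bump. So the variation of $H[\beta'']$ on the radius ending at $e^{i\theta}$ is at most $C/(r^2+|\theta-\varphi|^2)$.

By \eqref{eq:calderon} with $a=1$ and $b\to0$, the function $f$ has finite variation on this radius whenever $\DD_1^*(\theta)<\infty$. Hence $\DD_1^*=\infty$ almost everywhere, and $\DD=\infty$ almost everywhere by Lemma~\ref{le:strong}. The conclusion follows from Proposition~\ref{pr:dini}.
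\end{proof}

\section{Final remarks}

\noindent{\bf 7.1.}
In the sense of Baire category, most convex bodies are strictly convex \cite{Kl} and have curvature zero almost everywhere \cite{Za}. By Propositions~\ref{pr:ac} and~\ref{pr:dini}, a numerical range whose closure is such a body meets its boundary in a set of length zero.

\medskip
\noindent{\bf 7.2.}
Theorem~\ref{th:main} does not say which sets of length zero can be attained, and these sets cannot be dropped from its statement. In the example of Theorem~\ref{th:sharp}, every direction outside a closed null set is a Dini direction, yet the body is not a numerical range. In fact, no Borel condition can give an exact criterion.

\begin{proposition}
The compact convex sets that are numerical ranges of operators on separable Hilbert spaces do not form a Borel set for the Hausdorff metric.
\end{proposition}

\begin{proof}
For a nonempty compact $X\subset\CC$, let $K^X=\conv\{-s^2+2is:s\in X\}$. This set depends continuously on $X$. By a theorem of Hurewicz, the countable compact subsets of $\CC$ do not form a Borel set \cite[Theorem 27.5]{Ke}. So it suffices to show that $K^X$ is a numerical range exactly when $X$ is countable.

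If $X$ is countable, a diagonal operator will do. Conversely, suppose $X$ is infinite and $K^X=W(T)$. Here $g(u)=u^2-\dist(u,X)^2$. Choose unit vectors $x_s\in\ker\ell^s(T)$ for $s\in X$. Given $s<t$ in $X$, let $Q$ be the smallest Cantor interval containing both, so that $\dist(u_Q,X)\ge|Q|/6$. Apply \eqref{eq:parabola} with $u=u_Q$, $c_s=1/(u-s)$ and $c_t=1/(t-u)$. Since $c_s+c_t\ge4/|Q|$, we get
\[
\|x_s-x_t\|\ge\tfrac23\big(1-\|x_s-x_t\|\big).
\]
Thus the vectors $x_s$ are at mutual distance at least $2/5$, and $X$ is countable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, \emph{Geometric and topological properties of the numerical range}, Indiana Univ. Math. J. 31 (1982), 767--777.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem{BGT} C. Benhida, P. Gorkin and D. Timotin, \emph{Numerical ranges of $C_0(N)$ contractions}, Integral Equations Operator Theory 70 (2011), 265--279.

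\bibitem{Do} W. F. Donoghue, \emph{On the numerical range of a bounded operator}, Michigan Math. J. 4 (1957), 261--263.

\bibitem{Dy} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.

\bibitem{GW} H.-L. Gau and P. Y. Wu, \emph{Numerical Ranges of Hilbert Space Operators}, Cambridge University Press, 2021.

\bibitem{Ha} M. Hansmann, \emph{An observation concerning boundary points of the numerical range}, arXiv:1409.4558.

\bibitem{HS} J. W. Helton and I. M. Spitkovsky, \emph{The possible shapes of numerical ranges}, Oper. Matrices 6 (2012), 607--611.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kl} V. Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. 139 (1959), 51--63.

\bibitem{Kr} F. Kraus, \emph{\"Uber konvexe Matrixfunktionen}, Math. Z. 41 (1936), 18--42.

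\bibitem{Pe} V. V. Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. 19 (1985), 111--123.

\bibitem{Po} F. M. Pollack, \emph{Numerical range and convex sets}, Canad. Math. Bull. 17 (1974), 295--296.

\bibitem{RR} M. Radjabalipour and H. Radjavi, \emph{On the geometry of numerical ranges}, Pacific J. Math. 61 (1975), 507--511.

\bibitem{Ru} W. Rudin, \emph{The radial variation of analytic functions}, Duke Math. J. 22 (1955), 235--242.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Za} T. Zamfirescu, \emph{The curvature of most convex surfaces vanishes almost everywhere}, Math. Z. 174 (1980), 135--139.

\end{thebibliography}

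\end{document}
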